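\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\title{A Hele-Shaw problem with sign-changing velocity:\\ stochastic homogenization of contact line dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasi-static motion of a contact line over a Poisson field of defects, in every dimension $d\ge2$. The free boundary may advance, recede or be pinned, and there is no obstacle problem formulation. We prove that the motion homogenizes almost surely to a deterministic monotone law relating the speed to the contact angle. The result holds at all slopes, with no restriction on the strength or density of the defects. We work with viscosity flows and identify the effective velocity from boxes in which the macroscopic slope is frozen. The main step combines a sharp threshold theorem with a conformal deformation of the medium.
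\end{abstract}

\section{Introduction}

This paper concerns the following free boundary problem in $\R^d$, $d\ge2$:
\begin{equation}\label{eq:eps}
\left\{\begin{aligned}
&-\Delta p_\eps=0&&\text{in the wet set},\\
&V=|\nabla p_\eps|^k-g(\eps^{-1}x,\omega)&&\text{on its boundary}.
\end{aligned}\right.
\end{equation}
The function $p_\eps\ge0$ vanishes outside the wet set, $V$ is the outward normal velocity of that set, $k>0$ is fixed, and $g$ is a positive random field. When $d=2$, one thinks of $p_\eps$ as the height of a shallow layer of liquid on a dirty plate, and of $|\nabla p_\eps|$ as its contact angle. The exponent $k=1$ gives the model of Kim \cite{K08}, $k=2$ the gradient flow law used by Glasner \cite{G}, and $k=3$ the Cox--Voinov law.

One expects the limit $\eps\to0$ to be governed by a deterministic problem
\begin{equation}\label{eq:hom}
\left\{\begin{aligned}
&-\Delta p=0&&\text{in the wet set},\\
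&V=\ol V(|\nabla p|)&&\text{on its boundary}.
\end{aligned}\right.
\end{equation}
Periodic media were treated in \cite{K08,K09}. Po\v z\'ar and Vu \cite{PV} describe the homogenization of non-variational free boundary problems in random media as probably the most important open problem of the subject, and \eqref{eq:eps} with $k=1$ is their first example. We solve it for isotropic Poisson media.

Our starting point is the work of Turanova and Zhang \cite{TZ1}, who homogenized a Hele-Shaw problem with positive velocity in one dimension. They take the wet set as the unknown, and read off the effective velocity from a problem on a finite domain with frozen macroscopic slope. We keep both ideas. Their frozen problem reduces to an ODE with additive arrival times. In our setting arrival times may be infinite and the front interacts with itself nonlocally, so most of the work goes into replacing that additivity.

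\subsection{Assumptions and main results}

For a closed set $X\subseteq\R^d$, put $d_X:=\min\{\dist(\cdot,X),1\}$.

\begin{assumption}[The medium]\label{A}
Let $\Pi$ be a Poisson point process on $\R^d$ of intensity $\lambda>0$. We assume $g(x)=\Gamma(\Pi-x)$, where $\Gamma$ maps closed sets to $[m,M]\subset(0,\infty)$ and:
\begin{enumerate}[(i)]
\item $\Gamma$ is invariant under rotations about the origin;
\item $\Gamma$ is nondecreasing, or nonincreasing, with respect to inclusion;
\item $|\Gamma(X)-\Gamma(Y)|\le C_0\sup_{B_1}|d_X-d_Y|$.
\end{enumerate}
\end{assumption}

Thus $g$ is $C_0$-Lipschitz and $g(x)$ is determined by $\Pi\cap B_2(x)$. The basic example is $g=f(\dist(\cdot,\Pi))$ with $f$ positive, Lipschitz, monotone, and constant on $[1,\infty)$. Subflows, superflows, their relaxed limits, and solutions are defined in Section \ref{S2}.

\begin{theorem}[Homogenization]\label{T1}
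Under Assumption \ref{A}, there is a deterministic nondecreasing function $\ol V:[0,\infty)\to\R$, continuous at $0$ and satisfying
\[
q^k-M\le\ol V(q)\le q^k-m,
\]
such that the following holds on an event of probability one. In every space-time cylinder, the upper relaxed limit of any uniformly bounded family of subflows of \eqref{eq:eps} is a subflow of \eqref{eq:hom}. The lower relaxed limit of any uniformly bounded family of superflows of \eqref{eq:eps} is a superflow of \eqref{eq:hom}.
\end{theorem}

For the initial value problem we prescribe $p=1$ on a set $K$, the closure of a bounded open set with $C^2$ boundary, and start from a bounded open set $\Omega_0\supset K$. Solutions of \eqref{eq:eps} with these data exist by Proposition \ref{P:ex}.

\begin{theorem}[Convergence of solutions]\label{T2}
Suppose also that $\mu K\subseteq K$ and $\mu\ol{\Omega_0}\subset\Omega_0$ for all $\mu\in(0,1)$. Then \eqref{eq:hom} has a unique solution $(\Sigma,p)$ with data $(K,\Omega_0)$. Almost surely, any solutions $(\Sigma_\eps,p_\eps)$ of \eqref{eq:eps} with these data converge to it in the following sense. Each compact subset of $\Int\Sigma$ is contained in $\Sigma_\eps$ for small $\eps$, each compact set disjoint from $\Sigma$ is disjoint from $\Sigma_\eps$ for small $\eps$, and $p_\eps\to p$ uniformly on compact sets of continuity points of $p$.
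\end{theorem}

\begin{remark}
We do not prove that $\ol V$ is continuous at positive slopes. At a jump, subflows are tested against $\ol V(q+)$ and superflows against $\ol V(q-)$, much as in the periodic theory \cite{K08,P}. This does not affect the comparison principle. Star-shapedness is used only for uniqueness in the limit problem.
\end{remark}

\subsection{Strategy of proof}

Fix a slope $q$ and a speed $v$. Call a large box \emph{fast} if every superflow lying above the planar profile with these parameters overtakes the profile at the center of the box. \emph{Slow} boxes are defined symmetrically. Our goal is to show that, up to an arbitrarily small change of $(q,v)$, either all large boxes are fast or all are slow.

The first step is a finite-size criterion: if boxes of one size are fast with high enough probability, then so are boxes of all large sizes. An exceptional box could pin the front. We get past it with a barrier that has a small conical notch, at whose tip the slope is large enough to overcome any defect.

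The second step excludes a third possibility. Since the problem is nonlocal, the front might simply follow the speed imposed on the sides of the box, for a whole interval of speeds. A box that is not fast only gives a superflow that stays near the plane. To use it as a barrier we must bend it, and then it no longer fits the medium. We therefore \emph{bend the medium along with it}. A M\"obius map close to the identity preserves superharmonicity and turns planes into spheres. It changes a Poisson process only through its intensity, and we arrange that this change has a favorable sign. A sharp threshold theorem then raises the probability of finding a bent superflow from positive to nearly one.

These superflows force the pressure of every subflow to be small near the plane. At small pressure the motion is governed by first passage percolation, where arrival times are subadditive. This allows us to conclude that the box is slow.

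\subsection{Literature review}

Viscosity solutions of the Hele-Shaw problem are due to Kim \cite{K03}, and set-valued formulations to Cardaliaguet and Rouy \cite{CR}. Turanova and Zhang recently proved well-posedness of viscosity flows with sign-changing velocity in all dimensions \cite{TZ2}. Sections \ref{S2} and \ref{S3} adapt these works. We include proofs because we need local statements that allow a discontinuous law.

Periodic homogenization of non-variational Hele-Shaw problems was developed in \cite{K07,K08,K09,P}, and periodic pinning intervals were studied in \cite{F}. As in \cite{K07,K08,P}, we detect the effective velocity by asking whether solutions detach from planar profiles. Those papers exclude the third possibility above by translating solutions along the lattice of periods. In random media, Kim and Mellet \cite{KM} treated the law $V=g|\nabla p|$ through an obstacle problem, and \cite{TZ1} is one-dimensional. We know of no earlier result for \eqref{eq:eps} in a random medium with $d\ge2$. For local geometric motions, see Armstrong and Cardaliaguet \cite{AC}, whose coercivity condition excludes pinning, and the recent work of Fischer and Ingmanns \cite{FI} on random obstacles.

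Several of our tools come from probability. Finite-size criteria for driven interfaces appear in Bodineau and Teixeira \cite{BT}. Bollob\'as and Riordan \cite{BR} applied the Friedgut--Kalai theorem \cite{FK} to a discretized Poisson process on a torus, and the square-root trick is classical in percolation. Benjamini and Schramm \cite{BS} used the behavior of Poisson processes under conformal maps in Voronoi percolation. Deforming the disorder together with the interface is also the idea behind the statistical tilt symmetry of physics \cite{SVBO}.

\subsection{Applications and perspectives: wetting}

Theorem \ref{T1} derives a macroscopic relation between speed and contact angle for a surface with randomly placed defects, the setting proposed by Joanny and de Gennes \cite{JdG}. The zero set of $\ol V$ is the range of angles at which the line is macroscopically at rest. We do not estimate its length or give a rate of convergence. Our proof uses the Poisson structure in an essential way, and does not cover general media with finite range of dependence.

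\subsection{Outline}

Section \ref{S2} defines flows, and Section \ref{S3} proves comparison and existence. Section \ref{S4} records the probabilistic results that we quote. Section \ref{S5} contains the finite-size criterion and the definition of $\ol V$. The dichotomy and both theorems are proved in Section \ref{S6}.

\section{Viscosity flows}\label{S2}

\subsection{Definitions}

Let $Q=U\times(t_1,t_2]$ with $U$ open, and write $Q_\rho(x_0,t_0):=B_\rho(x_0)\times(t_0-\rho,t_0)$. The \emph{plane} through $(x_0,t_0)$ with unit normal $e$ and speed $v$ is the function
\[
P(x,t)=v(t-t_0)-e\cdot(x-x_0).
\]
A \emph{law} is a function $G(x,s)$, $s\ge0$, that is nondecreasing in $s$, continuous at $s=0$, and bounded when $s$ is bounded. We set $G(x,0-):=G(x,0)$. The laws of \eqref{eq:eps} and \eqref{eq:hom} are $s^k-g(x/\eps)$ and $\ol V(s)$.

\begin{definition}[Pairs]
An \emph{outer pair} $(\Sigma,p)$ consists of a relatively closed set $\Sigma\subseteq Q$ and a bounded upper semicontinuous $p\ge0$ that vanishes off $\Sigma$, with each $p(\cdot,t)$ subharmonic in $U$. It is \emph{below $(q,P)$ with error $\ell$} on a set $S$ if
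\[
P+\ell\ge0\quad\text{and}\quad p\le q(P+\ell)\qquad\text{on }S\cap\Sigma.
\]
An \emph{inner pair} $(\Omega,p)$ consists of a relatively open set $\Omega\subseteq Q$ and a bounded lower semicontinuous $p\ge0$, with each $p(\cdot,t)$ superharmonic in the slice $\Omega(t)$. It is \emph{above $(q,P)$ with error $\ell$} on $S$ if
\[
S\cap\{P>\ell\}\subseteq\Omega\quad\text{and}\quad p\ge q(P-\ell)\qquad\text{on }S\cap\{P>\ell\}.
\]
Either property holds \emph{to second order} at $(x_0,t_0)$ if, for some $C$ and all small $\rho$, it holds on $Q_\rho(x_0,t_0)$ with error $C\rho^2$.
\end{definition}

Points of $\Sigma$, or of $\Omega$, are called \emph{wet}, and all other points \emph{dry}.

\begin{definition}[Flows]\label{D:flow}
Let $q\ge0$ be arbitrary, and let $P$ be any plane through $(x_0,t_0)\in Q$, with speed $v$. An outer pair is a \emph{subflow} of $G$ if $v\le G(x_0,q+)$ whenever $(x_0,t_0)$ is wet and the pair is below $(q,P)$ to second order there. An inner pair is a \emph{superflow} of $G$ if $v\ge G(x_0,q-)$ whenever $(x_0,t_0)$ is dry and the pair is above $(q,P)$ to second order there.
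\end{definition}

Testing with $q=0$ and large $|v|$ shows that neither phase can nucleate:
\begin{equation}\label{eq:nuc}
\begin{gathered}
\text{for a subflow, if $Q_\rho(x_0,t_0)$ is dry, then $(x_0,t_0)$ is dry;}\\
\text{for a superflow, if $Q_\rho(x_0,t_0)$ is wet, then $(x_0,t_0)$ is wet.}
\end{gathered}
\end{equation}

The \emph{upper relaxed limit} $(\Sigma^*,p^*)$ of outer pairs consists of the set of limits of wet points along sequences $\eps\to0$, and the upper half-relaxed limit of $p_\eps$. The \emph{lower relaxed limit} $(\Omega_*,p_*)$ of inner pairs consists of the complement of the set of limits of dry points, and the lower half-relaxed limit of $p_\eps$. By the mean value inequality and Fatou's lemma, these are again an outer and an inner pair.

\begin{definition}[Solutions]
A \emph{solution with data $(K,\Omega_0)$} is a subflow $(\Sigma,p)$ in $(\R^d\setminus K)\times(0,\infty)$ such that $\Int\Sigma$, with the lower semicontinuous envelope of $p$, is a superflow. We require that $p\le1$ and $p\to1$ at $\partial K$, that $\ol\Sigma(0)\subseteq\ol{\Omega_0}$, and that $\Sigma\cup(K\times(0,\infty))$ contain all points with $t>0$ in a neighborhood of $(\Omega_0\times\{0\})\cup(K\times[0,\infty))$.
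\end{definition}

Setting $p=1$ on $K$ extends the superflow of a solution to all of $\R^d$.

\subsection{Moving balls}

\begin{lemma}[Ball barriers]\label{L:ball}
Let $\mathcal B(t)=\ol B_{\rho(t)}(y(t))\subset U$, where $y$ and $\rho>0$ are smooth on $[s_1,s_2]\subset(t_1,t_2]$. There is $C_d>0$ with the following properties.
\begin{enumerate}[(i)]
\item For a subflow, suppose $\ol B_{2\rho(t)}(y(t))\subset U$ and $p\le\Theta$ on this ball for $t<s_2$. If $\mathcal B(s_1)$ is dry and $-\dot\rho-|\dot y|>\sup_{x\in\mathcal B(t)}G(x,C_d\Theta/\rho)$, then $\mathcal B(t)$ stays dry.
\item For a superflow, suppose $p\ge\Theta\ge0$ on $\ol B_{\rho(t)/4}(y(t))$ for $t<s_2$. If $\mathcal B(s_1)$ is wet and $\dot\rho+|\dot y|<\inf_{x\in\mathcal B(t)}G(x,\Theta/(C_d\rho))$, then $\mathcal B(t)$ stays wet.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a first point of failure. By \eqref{eq:nuc} it lies on $\partial\mathcal B(t)$. At all earlier times, compare $p$ with the radial harmonic function in the annulus with radii $\rho,2\rho$ in case (i), or $\rho/4,\rho$ in case (ii). This shows that the pair is below, respectively above, the tangent plane to second order, with the stated slope. That contradicts Definition \ref{D:flow}.
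\end{proof}

Using rapidly shrinking balls, we obtain the following \emph{persistence property}. If a ball of radius $\rho$ is dry for a subflow or wet for a superflow, then the concentric ball of radius $\rho/4$ remains so for a time that depends only on $\rho$, $\sup p$ and the bounds on $G$.

We will also use the Kelvin transform. If $\Phi$ is a M\"obius map with $|D\Phi|=\mu$, then the formula $\tilde p(\Phi(x))=\mu(x)^{(2-d)/2}p(x)$ preserves subharmonicity and superharmonicity.

\section{Comparison principle and existence}\label{S3}

\begin{theorem}[Comparison principle]\label{T:cp}
Let $G_1,G_2$ be laws with $G_1(x,s)\le G_2(y,s)$ whenever $|x-y|\le\rho_0$, for some $\rho_0>0$. Let $(\Sigma,p)$ be a subflow of $G_1$ and $(\Omega,w)$ a superflow of $G_2$ in $Q$. Let $D\Subset U$ be open and $t_1<s_1<s_2\le t_2$. Suppose $\Sigma\subseteq\Omega$ on the parabolic boundary of $D\times(s_1,s_2]$, and $p<w$ on $\Sigma\cap(\partial D\times[s_1,s_2])$. Then $\Sigma\subseteq\Omega$ and $p\le w$ on $\ol D\times[s_1,s_2]$.
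\end{theorem}

\begin{proof}
It suffices to order the sets, since the maximum principle then orders the pressures. Let $s_1=0$, and consider only points of $\Sigma$ in $\ol D\times[0,s_2]$. By compactness there are $\theta>1$ and a small $\rho\in(0,\rho_0)$ with the following property. If $(x,t)\in\Sigma$ is within $4\rho$ of the parabolic boundary and $(y,s)\in Q$ is within $4\rho$ of $(x,t)$, then $(y,s)\in\Omega$. If moreover $\dist(x,\partial D)\le4\rho$, then $\theta p(x,t)\le w(y,s)$.

\emph{Step 1: the contact point.} With $\gamma=\rho/(2s_2)$ and $\delta$ small, define the lower semicontinuous functions
\[
h(t,s)=\min\{\dist(\Sigma(t)\cap\ol D,\Omega(s)^c),2\rho\},\qquad f(t,s)=h(t,s)+\frac{(t-s)^2}\delta+\gamma t.
\]
If the claim fails, there is a first $T$ with $\min_{[0,T]^2}f\le\rho$. Let $(t_0,s_0)$ be a minimizer, and let $x_0\in\Sigma(t_0)$ and $y_0\notin\Omega(s_0)$ realize $h_0=h(t_0,s_0)$. Since $|t_0-s_0|\le\sqrt{\delta\rho}$, the point $(x_0,t_0)$ is more than $4\rho$ away from the parabolic boundary.

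For $t'$ slightly less than $\min\{t_0,s_0\}$ we have $h(t',t')>\rho/2$. If $\delta$ is small, persistence places $x_0$ within $\rho/8$ of $\Sigma(t')$ and $y_0$ within $\rho/8$ of $\Omega(t')^c$. Hence $h_0\ge\rho/4$. Put $e=(y_0-x_0)/h_0$.

By minimality, for $t\le t_0$ and $s\le s_0$ close to these times, $\Sigma(t)$ misses $B_{R_1(t)}(y_0)$ and $\Omega(s)$ contains $B_{R_2(s)}(x_0)$, where
\begin{align*}
R_1(t)&=h_0+\delta^{-1}[(t_0-s_0)^2-(t-s_0)^2]+\gamma(t_0-t),\\
R_2(s)&=h_0+\delta^{-1}[(t_0-s_0)^2-(t_0-s)^2].
\end{align*}
Let $P_1,P_2$ be the tangent planes of these moving spheres at $(x_0,t_0)$ and $(y_0,s_0)$. Both have normal $e$, and their speeds satisfy $v_1=v_2+\gamma$.

For $|z|<h_0$ we have $(\Sigma(t_0)\cap\ol D)+z\subset\Omega(s_0)$, so the maximum principle gives $\theta p(\cdot,t_0)\le w(\cdot+z,s_0)$ in $D$. Letting $z\to y_0-x_0$, we get
\begin{equation}\label{eq:order}
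\theta p(x_0+y,t_0)\le w(y_0+y,s_0)\quad\text{for a.e.\ small }y.
\end{equation}

\emph{Step 2: matching the slopes.} Set
\[
A_r[u]=c_dr^{-d-2}\int_{B_r\setminus B_{r/2}}u(y)(-y\cdot e)_+\,dy,
\]
with $c_d$ chosen so that $A_r[(-y\cdot e)_+]=1$. Apply the Poisson formula in half-balls with radii in $(r/2,r)$. If $u\ge0$ is subharmonic and vanishes on $\{y\cdot e>0\}$, then
\[
u(y)\le(1+C|y|/r)A_r[u]\,(-y\cdot e)_+\qquad\text{in }B_{r/4}.
\]
If $u\ge0$ is superharmonic in $B_r\cap\{y\cdot e<0\}$, the reverse inequality holds with the factor $1-C|y|/r$.

The exterior ball gives $\theta p(\cdot,t_0)\le C'r$ on $B_{2r}(x_0)$. Hence $A_r[p(x_0+\cdot,t_0)]\to\alpha<\infty$ along some sequence $r\to0$. Flatten $\partial B_{R_1(t)}(y_0)$ by a M\"obius map that depends smoothly on $t$ and sends $y_0-R_1(t)e$ to $0$ with derivative $I$. Let $u_t$ be the Kelvin transform of $p(\cdot,t)$. Upper semicontinuity and Fatou's lemma give $\limsup_{t\uparrow t_0}A_r[u_t]\le A_r[u_{t_0}]$. A change of variables gives $A_r[u_{t_0}]\to\alpha$ along our sequence. So $(\Sigma,p)$ is below $(q,P_1)$ to second order for every $q>\alpha$.

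Now apply the same argument to $\min\{w,C'r\}$, using lower semicontinuity and \eqref{eq:order}. It shows that $(\Omega,w)$ is above $(q,P_2)$ to second order for every $q\in[0,\theta\alpha)$, and for $q=0$. Therefore
\[
v_1\le G_1(x_0,\alpha+)\le G_2(y_0,\theta\alpha-)\le v_2,
\]
where continuity at $0$ is used if $\alpha=0$. This contradicts $v_1=v_2+\gamma$.
\end{proof}

\begin{proposition}[Existence]\label{P:ex}
For every $\eps$ and $\omega$, \eqref{eq:eps} has a solution with data $(K,\Omega_0)$.
\end{proposition}

\begin{proof}
We use Perron's method. Write $G$ for the law, and consider all subflows with $p\le1$ and $\ol\Sigma(0)\subseteq\ol{\Omega_0}$. Let $(\Sigma,p)$ be their envelope: the closure of the union of the sets, with the upper semicontinuous envelope of the supremum of the pressures. The family contains rapidly shrinking balls in $\Omega_0$ with zero pressure. For $B_\rho(y)\subset K$ and small $\rho$, it contains the stationary set $\ol B_{2\rho}(y)\setminus K$ with the radial harmonic function decreasing from $1$ to $0$. These examples and Lemma \ref{L:ball}(i) show that the data are attained.

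Given a plane $P$ through $X_0=(x_0,t_0)$ with speed $v$, let
\[
\phi_\pm(X)=P\pm\big[\Lambda(2dP^2-|X-X_0|^2)+\xi\big]\qquad\text{in }Q_\rho(X_0).
\]
We take $\Lambda$ large, then $\rho$ small, then $\xi>0$ small. Then $\pm\Delta\phi_\pm>0$, and the first derivatives of $\phi_\pm$ are close to those of $P$.

Suppose the envelope is below $(q,P)$ to second order at $X_0$, with $v>G(x_0,q)$. Take $q'$ slightly above $q$. Near the parabolic boundary of $Q_\rho(X_0)$, every member of the family has its wet set in $\{\phi_->0\}$ and its pressure below $q'\max\{\phi_-,0\}$. A first contact would violate Definition \ref{D:flow}, so this remains true inside. As $\phi_-(X_0)<0$, persistence gives $X_0\notin\Sigma$. So the envelope is a subflow, and it is the maximal one.

Let $\underline p$ be the lower envelope of $p$. It is superharmonic on slices of $\Int\Sigma$, since otherwise a harmonic lifting in a small cylinder would increase $p$. Suppose $(\Int\Sigma,\underline p)$ is above $(q,P)$ to second order at $X_0$, with $v<G(x_0,q)$. Take $q'$ slightly below $q$, or $q'=0$ if $q=0$. Adjoin $\{\phi_+\ge0\}\cap\ol{Q_\rho(X_0)}$ to $\Sigma$, and replace $p$ by $\max\{p,q'\phi_+\}$ there. Nothing changes near the parabolic boundary, and the result is a subflow. So $\Sigma$ contains a ball around $x_0$ at time $t_0$ and slightly before. Adjoining a rapidly shrinking ball after time $t_0$ shows that $X_0\in\Int\Sigma$. Thus $(\Int\Sigma,\underline p)$ is a superflow.
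\end{proof}

\section{The random environment}\label{S4}

We quote two results. Let $\bbP_\alpha$ be the product Bernoulli measure on $\{0,1\}^n$ with parameter $\alpha$.

\begin{theorem}[Friedgut--Kalai {\cite[Theorem 2.1]{FK}}]\label{T:FK}
There is an absolute constant $c_1$ with the following property. Let $\mathcal A\subseteq\{0,1\}^n$ be increasing and invariant under a transitive group of permutations of the coordinates, and let $0<\xi<1/2$. If $\bbP_\alpha(\mathcal A)>\xi$ and $\alpha+c_1\log(1/2\xi)/\log n\le\alpha'\le1$, then $\bbP_{\alpha'}(\mathcal A)>1-\xi$.
\end{theorem}

We also use Harris' inequality, which says that decreasing events are positively correlated under $\bbP_\alpha$.

Let $T(x,y)$ be the infimum of $\int g^{-1}ds$ over smooth paths from $x$ to $y$. This is the arrival time of the dry phase when the pressure vanishes.

\begin{theorem}[Shape theorem \cite{RT,S}]\label{T:shape}
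There is a deterministic $c_0\in[m,M]$ such that, almost surely,
\[
\lim_{L\to\infty}L^{-1}\sup_{x,y\in B_L}\big|T(x,y)-|x-y|/c_0\big|=0.
\]
\end{theorem}

This is the homogenization of the eikonal equation, and the limit is Euclidean by isotropy. Uniformity in the base point follows from the theorems of Egorov and Wiener, as in \cite[Section 5]{TZ1}.

Some sets of configurations below are defined by quantifying over all flows, and for these we use outer probability. It is countably subadditive, and submultiplicative for sets determined by $\Pi$ in disjoint regions.

\section{The effective velocity}\label{S5}

Until Section \ref{S:main} we take $\eps=1$, so the law is $s^k-g$. Constants $C,c$ may depend on $d$, $k$, Assumption \ref{A} and a bound $A\ge1$ for slopes and speeds. They never depend on $\eta,\beta,\delta$ or $L$.

\subsection{Boxes with frozen slope}

\begin{definition}[Fast and slow boxes]
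A \emph{box} is a triple $(z,e,L)$ consisting of a center, a unit vector and a size. Let $q\ge0$, $v\in\R$, $\eta\in(0,1)$ and $P=vt-e\cdot(x-z)$. Consider flows in $B_L(z)\times(-L,0]$. The box is
\begin{itemize}
\item \emph{$(q,v,\eta)$-fast} if $\ol B_{\eta L}(z)$ is wet at time $0$ for every superflow that is above $(q,P)$ with error $\eta L$ on $Q_L(z,0)$;
\item \emph{$(q,v,\eta)$-slow} if $\ol B_{\eta L}(z)$ is dry at time $0$ for every subflow that is below $(q,P)$ with error $\eta L$ on $Q_L(z,0)$.
\end{itemize}
The \emph{pair $(q,v)$ is fast} if there is $\eta>0$ such that, for each $R$, all boxes with $|z|\le RL$ and $L\ge L_R$ are $(q,v,\eta)$-fast, where $L_R$ is an almost surely finite random variable. Slow pairs are defined in the same way.
\end{definition}

Fastness is preserved when $q$ increases or $v$ decreases, and slowness when $q$ decreases or $v$ increases. Both depend only on $\Pi\cap B_{L+2}(z)$. As the medium is static, they apply with any final time in place of $0$.

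Let $\pi_f(L;q,v,\eta)$ be the outer probability that some box of size $L$ with $|z|\le L$ is not $(q,v,\eta)$-fast. Define $\pi_s$ likewise.

\subsection{A finite-size criterion}

\begin{lemma}[Passing one exceptional region]\label{L:step}
Let $q,|v|\le A$, let $\beta>0$ be small, and let $L'\ge\eta^{-1}e^{C/\beta}L$. Suppose all boxes of size $L$ centered in $B_{L'}(z)$ are $(q,v,\eta)$-slow, except for those centered in one ball of radius $8L$. Then every box $(z,e,L')$ is $((1-C\beta)q,v+C\beta,c\beta)$-slow. If $q\ge1/A$, the same holds for fast boxes, with parameters $((1+C\beta)q,v-C\beta,c\beta)$.
\end{lemma}

\begin{proof}
Upper signs refer to the fast case and lower signs to the slow case. Normalize $z=0$, $e=e_d$ and $L'=1$, and write $x=(x',x_d)$. The small boxes have size $\ell=L/L'$, and we may assume the exceptional ball is $B_{8\ell}(z_0)$ with $|z_0|\le2$. For $C_1$ large, and $C_2$ large in terms of $C_1$, put
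\[
\tilde q=(1\pm C_1\beta)q,\qquad q'=(1\pm C_2\beta)q,\qquad v'=v\mp C_1\beta,\qquad\eta'=c\beta.
\]
Let $P'=v't-x_d$. Consider a superflow above $(q',P')$, or a subflow below it, with error $\eta'$ on $Q_1(0,0)$.

\emph{Step 1: the barrier.} For $\rho\in(0,1)$, set
\[
\langle y\rangle=(|y|^2+\rho^2)^{1/2},\qquad N(y)=y_d\log\langle y\rangle+4\langle y\rangle.
\]
We have $\Delta\langle y\rangle\ge(d-1)/\langle y\rangle$ and $|\Delta(y_d\log\langle y\rangle)|\le(d+2)/\langle y\rangle$. Hence $\Delta N\ge0$, because $d\ge2$. Also $|N|\le C$ on $B_6$. Define
\[
\Psi(y)=-y_d\pm\big[\beta(2dy_d^2-|y|^2)+\eta'N(y-y_0)\big].
\]
Here $y_0$ is the zero of $-y_d\pm\beta(2dy_d^2-|y|^2)$ with $y_0'=z_0'$ and $|(y_0)_d|\le C\beta$. On $B_3$ we have
\begin{equation}\label{eq:Psi}
\pm\Delta\Psi>0,\qquad\nabla\Psi=-\Big(1\pm\eta'\log\frac1{\langle y-y_0\rangle}\Big)e_d+O(\beta),\qquad|D^2\Psi|\le\frac C\rho.
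\end{equation}
In the fast case, choose $\Lambda$ with $(\Lambda/2A)^k>M+A+2$, and define $\rho$ by $\eta'\log(1/3\rho)=\Lambda$. In the slow case, choose $\theta\in(0,\frac12)$ with $(2A\theta)^k<m/2$, and define $\rho$ by $\eta'\log(1/\rho)=1-\theta$. In both cases $e^{-C/\beta}\le\rho\le\beta^2$, the function $\Psi$ decreases in $y_d$ at a rate at least $c$, and $\nu:=-\nabla\Psi/|\nabla\Psi|=e_d+O(\beta)$.

Let $\tau=1/(10A+10)$. For $-\tau\le t\le0$, put
\[
\sigma(t)=v't\pm\beta(t+\tau/2),\qquad y=x-\sigma(t)e_d,\qquad\phi(x,t)=\Psi(y).
\]
In the slow case, if $v'-\beta<-m/2$, we modify $\sigma$. Starting from the same initial value, it has derivative $-m/2$ while it is within $4\rho$ of $(z_0-y_0)_d$, and derivative $v'-\beta$ otherwise. This changes $\sigma$ by $O(\rho)$.

We work in $Z=\{|y|\le\frac12,\ -\tau\le t\le0\}$. There
\[
\pm(\phi-P')=\beta(t+\tau/2)-\beta|y|^2+2d\beta y_d^2+O(\eta'+\rho),\qquad y_d^2\le|P'|+C\beta.
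\]
Call $Z\cap(\{|y|\ge\frac13\}\cup\{t\le-\frac34\tau\})$ the collar. If $c$ is small, then
\begin{equation}\label{eq:collar}
\pm(\phi-P')\le C\beta|P'|-2\eta'\ \text{ on the collar},\qquad\pm\phi(\cdot,0)>0\ \text{ on }\ol B_{\eta'}.
\end{equation}

\emph{Step 2: the fast case.} By \eqref{eq:collar}, at points of the collar where $\phi\ge0$ we have $P'>\eta'$ and $\tilde q\phi\le q'(P'-\eta')$. These points are wet, by \eqref{eq:nuc} if $t=0$, and $p\ge\tilde q\phi$ there for $t<0$. It suffices to show that all of $Z\cap\{\phi\ge0\}$ is wet.

Suppose not, and let $(x_*,t_*)$ be a first dry point in this set. It lies outside the collar, and $\phi(x_*,t_*)=0$ by \eqref{eq:nuc}. The maximum principle gives $p\ge\tilde q\phi$ in $Z$ for $t<t_*$.

At this point $\tilde q|\nabla\phi|\ge q$, and the normal speed is $(v'+\beta)\nu_d\le v$. By Taylor's formula, the superflow is above the plane with normal $\nu$, speed $v$ and slope $q$ on $Q_\ell(x_*,t_*)$, with error $C\ell^2/\rho\le\eta\ell$. So the box $(x_*,\nu,\ell)$ is not fast, and $|x_*-z_0|\le8\ell\le\rho$.

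Let $y_*=x_*-\sigma(t_*)e_d$. Since $\Psi(y_*)=0$, $|\Psi(y_0)|=4\eta'\rho$ and $|y_*'-y_0'|\le\rho$, \eqref{eq:Psi} gives $|y_*-y_0|\le2\rho$. Hence $|\nabla\Psi(y_*)|\ge\Lambda/2$. By Definition \ref{D:flow}, the normal speed is at least $(\Lambda/2A)^k-M>A+2$, a contradiction.

\emph{Step 3: the slow case.} By \eqref{eq:collar}, wet points of the collar satisfy $\phi>0$, and $p\le\tilde q\phi$ there for $t<0$. Suppose there is a first wet point $(x_*,t_*)$ in $Z\cap\{\phi\le0\}$. Then $\phi(x_*,t_*)=0$, and $p\le\tilde q\max\{\phi,0\}$ in $Z$ for $t<t_*$.

For $t\le t_*$ we have $\sigma(t)\le\sigma(t_*)+(v'-\beta)(t-t_*)$, and $\phi$ increases with $\sigma$. Also $\tilde q|\nabla\phi|\le q$ and $(v'-\beta)\nu_d\ge v$. As in Step 2, the box $(x_*,\nu,\ell)$ is not slow, so $|x_*-z_0|\le\rho$ and $|y_*-y_0|\le2\rho$.

It follows that $|\nabla\Psi(y_*)|\le2\theta$ and $|\sigma(t_*)-(z_0-y_0)_d|\le3\rho$. Thus $\sigma'\ge-m/2$ near $t_*$. Definition \ref{D:flow} now gives $-m/2\le(2A\theta)^k-m$, contrary to the choice of $\theta$.
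\end{proof}

\begin{proposition}[Finite-size criterion]\label{P:fs}
Given $A$ and $\eta,\beta\in(0,1)$, there is $\pi_0>0$ with the following property for all $q,|v|\le A$ and $L\ge2$. If $\pi_s(L;q,v,\eta)\le\pi_0$, then $((1-\beta)q,v+\beta)$ is slow. If $q\ge1/A$ and $\pi_f(L;q,v,\eta)\le\pi_0$, then $((1+\beta)q,v-\beta)$ is fast.
\end{proposition}

\begin{proof}
We apply Lemma \ref{L:step} repeatedly, with $2A$ in place of $A$. Choose $\beta_j=c'\beta j^{-2}$, with $c'$ so small that the accumulated changes in $q$ and $v$ use at most half of the allowed margin. Put $L_0=L$, $\eta_0=\eta$ and
\[
\eta_j=c\beta_j,\qquad K_j=\eta_{j-1}^{-1}e^{C/\beta_j},\qquad L_j=K_jL_{j-1}.
\]
Then $\log K_j\le C'j^2$, where $C'$ depends on $A,\eta,\beta$. Let $\varpi_j$ be the value of $\pi_s$, or $\pi_f$, at size $L_j$ with the parameters reached after $j$ steps.

Cover a ball $B_R$ by at most $(CR/L_j)^d$ balls of radius $L_j$. If two of them have centers at least $6L_j$ apart, the boxes of size $L_j$ centered in them depend on disjoint parts of $\Pi$. So, outside a set of outer probability $(CR/L_j)^{2d}\varpi_j^2$, all exceptional centers in $B_R$ lie in one ball of radius $8L_j$.

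Taking $R=2L_{j+1}$ gives $\varpi_{j+1}\le(CK_{j+1})^{2d}\varpi_j^2$. Since $\sum2^{-j}\log K_j<\infty$, we get $\varpi_j\le e^{-2^j}$ if $\pi_0$ is small.

Now take $R=(j+1)L_{j+2}$, and apply the lemma once more with the fixed parameter $\beta_1$. This treats, with $\eta'=c\beta_1$, all boxes of size $L'\in[L_{j+1},L_{j+2}]$ centered in $B_{jL'}$. The exceptional set has outer probability at most $(CjK_{j+1}K_{j+2})^{2d}\varpi_j^2$, which is summable. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Small slopes and the definition of $\ol V$}

\begin{lemma}[Small slopes]\label{L:zero}
If $v<-c_0$, then $(0,v)$ is fast. If $v>-c_0$, then $(q,v)$ is slow for some $q>0$.
\end{lemma}

\begin{proof}
Put $\tau=1/(8M+8)$ and translate the center of the box to $0$. The errors in Theorem \ref{T:shape} are uniform over centers with $|z|\le RL$.

Let $v<-c_0$. Consider a superflow above $(0,P)$ with error $\eta L$, and suppose $x_0\in\ol B_{\eta L}$ is dry at time $0$. By Lemma \ref{L:ball}(ii), if $x$ is dry at time $t$ and $h$ is small, then some point within $(g(x)+Ch)h$ of $x$ is dry at time $t-h$. Iterating, we find a point $y$ that is dry at time $-\tau L$, with $T(x_0,y)\le\tau L+1$. Hence $|y-x_0|\le c_0\tau L+o(L)$. On the other hand, dryness forces $y\cdot e\ge(|v|\tau-\eta)L$. For small $\eta$ and large $L$ these bounds are incompatible.

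For the second claim we may assume $-c_0<v<0$. Consider a subflow below $(q,P)$ with error $\eta L$, so that $p\le CqL$ for $t<0$. Given $x_0\in\ol B_{\eta L}$, let $y_1=x_0+(|v|\tau+3\eta)Le$. The ball $B_{\eta L}(y_1)$ is dry at time $-\tau L$.

Choose $\eta,\xi>0$ small in terms of $v$. Then fix $L$ so large that, with probability at least $1-\pi_0$, we have $T(y_1,x_0)<(1-\xi)\tau L$ for all boxes with $|z|\le L$ and all such $x_0$. On this event there is a smooth path $y(t)$, $-\tau L\le t\le0$, from $y_1$ to $x_0$ with $|\dot y|\le(1-\xi)g(y)$.

Fix $\rho<\eta L/4$ with $C_0\rho\le\xi m/2$. If $q$ is so small that $(CqL/\rho)^k<\xi m/2$, then Lemma \ref{L:ball}(i) keeps $\ol B_\rho(y(t))$ dry. Thus $\pi_s(L;q,v,\eta)\le\pi_0$. Since $\pi_0$ does not depend on $q\le A$, Proposition \ref{P:fs} applies. As $v$ and $\beta$ were arbitrary, the claim follows.
\end{proof}

We define $\ol V(0):=-c_0$ and, for $q>0$,
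\begin{equation}\label{eq:Vbar}
\ol V(q):=\max\big\{-c_0,\ \inf\{v:(q,v)\text{ is slow}\}\big\}.
\end{equation}
This function is deterministic and nondecreasing. It is continuous at $0$ by Lemma \ref{L:zero}. We will see in Section \ref{S:main} that it is finite.

\section{The homogenization result}\label{S6}

\subsection{Main proposition}

\begin{proposition}[Dichotomy]\label{P:main}
If $q>0$ and $(q,v)$ is not fast, then $(q',v')$ is slow for all $q'\in[0,q)$ and $v'>v$.
\end{proposition}

The proof rests on two lemmas, which are proved in the next subsection. In both we fix $q>0$, $v$, a unit vector $e$, a small $\delta>0$ and $\eta\le c\delta$, and we assume
\begin{equation}\label{eq:notfast}
\liminf_{L\to\infty}\pi_f(L;q,v,\eta)>0.
\end{equation}
``With high probability'' means on an event whose probability tends to $1$ as $L\to\infty$.

\begin{lemma}[Sharp threshold]\label{L:st}
Let $\Pi'$ be a Poisson process on $B_L$, generating a medium $g'$. Suppose its intensity is everywhere at least $(1+\delta)\lambda$ if $\Gamma$ is nondecreasing, and everywhere at most $(1-\delta)\lambda$ otherwise. With high probability there is a superflow $(\Omega,w)$ of $s^k-g'-C\delta$ in $B_{L/3}\times(-L/2,0]$ that is above $(q,vt-e\cdot x)$ with error $C\eta L$ on this whole set, and satisfies
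\begin{equation}\label{eq:small}
\int_{B_{\eta L/2}}w(\cdot,0)\le C(\eta L)^{d+1}.
\end{equation}
\end{lemma}

\begin{lemma}[Bending]\label{L:bend}
There is a constant $C_1$ such that the following holds with high probability, where $q^+=(1-C_1\delta)q$ and $v^+=v+C_1\delta$. If a subflow in $B_{L/2}\times(-L/2,0]$ is below $(q^+,v^+t-e\cdot x)$ with error $\delta L/50$ on this whole set, then
\[
p(\cdot,0)\le C\eta L\qquad\text{on }B_{\eta L/8}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:main}]
Lemma \ref{L:zero} gives $v\ge-c_0$. Decrease $q$ and increase $v$ slightly, keeping $q>q'$ and $v<v'$. By Proposition \ref{P:fs}, the new parameters satisfy \eqref{eq:notfast} for every $\eta$. Fix $\delta$ so small that $q^+>q'$ and $v^+<v'$.

Since $v^+>-c_0$, there is $q_0>0$ such that $(q_0,v^+)$ is slow, say with parameter $\eta_0$. For a small constant $c_2$, put
\[
\ell=c_2\delta L,\qquad\eta^+=c_2\delta\eta_0/2,
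\]
and let $\eta\le c_2\delta$ be chosen below.

Take a finite $\eta L/8$-net of centers in $B_{2L}$ and a finite $\eta$-net of directions. Their cardinalities do not depend on $L$. By Euclidean invariance, with high probability the conclusion of Lemma \ref{L:bend} holds for all these centers and directions. With high probability, all boxes of size $\ell$ centered in $\ol B_L$ are also $(q_0,v^+,\eta_0)$-slow. We work on both events.

Consider a box $(z,e,L)$ with $|z|\le L$. Let a subflow be below $(q^+,P^+)$ with error $\eta^+L$ on $Q_L(z,0)$, where $P^+=v^+t-e\cdot(x-z)$. Given $(x,t)\in Q_\ell(z,0)$, choose a center $y$ from the net with $x\in B_{\eta L/8}(y)$, and a direction from the net within $\eta$ of $e$. The plane through $(y,t)$ with this normal and speed $v^+$ differs from $P^+$ by at most $Cc_2\delta L$ on $B_{L/2}(y)$. If $c_2$ is small, Lemma \ref{L:bend} applies with final time $t$. We conclude that $p\le C\eta L$ on $Q_\ell(z,0)$.

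Now choose $\eta$ so small that $C\eta L\le q_0\eta_0\ell/2$. At wet points $P^+\ge-\eta^+L=-\eta_0\ell/2$. Hence the subflow is below $(q_0,P^+)$ with error $\eta_0\ell$ on $Q_\ell(z,0)$. Since the box $(z,e,\ell)$ is slow, $\ol B_{\eta^+L}(z)$ is dry at time $0$.

We have shown that $\pi_s(L;q^+,v^+,\eta^+)\to0$. By Proposition \ref{P:fs}, $(q',v')$ is slow.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{L:st}]
\emph{Step 1: a dry point gives small pressure.} Suppose a box $(z,e',L)$ is not fast. Then there is a superflow $(\Omega,w)$, above the corresponding plane with error $\rho:=\eta L$, that has a dry point in $\ol B_\rho(z)$ at time $0$.

Let $R=4(A+1)$ and $z_1=z-2R\rho e'$. For $-\rho\le t<0$, the ball $B_{3R\rho/2}(z_1)$ is wet, so $w(\cdot,t)$ is superharmonic in it. Suppose the average of $w(\cdot,t)$ over $B_\rho(z_1)$ exceeds $\Lambda\rho$ at all these times. The weak Harnack inequality then gives $w\ge c\Lambda\rho$ on $\ol B_{R\rho}(z_1)$.

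If $\Lambda$ is a large constant, Lemma \ref{L:ball}(ii) applies to the ball centered at $z_1$ whose radius grows linearly from $R\rho$ to $3R\rho$. It shows that $\ol B_\rho(z)$ is wet at time $0$, a contradiction. So the average is at most $\Lambda\rho$ at some time in $[-\rho,0)$. We translate this time to $0$.

Define a \emph{witness at $y$} to be a superflow $(\Omega,w)$ in $B_{L/2}(y)\times(-L/2,0]$ that is above $(q,vt-e\cdot(x-y))$ with error $C\eta L$ on this whole set and satisfies $\int_{B_{\eta L}(y)}w(\cdot,0)\le C(\eta L)^{d+1}$. If $|e'-e|\le\eta$, we have just produced a witness at $z_1$. Cover the sphere by finitely many caps of radius $\eta$. By \eqref{eq:notfast} and rotation invariance, a witness at some point of $B_{2L}$ exists with outer probability bounded below as $L\to\infty$.

\emph{Step 2: discretization.} Assume $\Gamma$ is nondecreasing. In the other case, exchange occupied and vacant cubes in what follows.

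Divide a torus of side $\delta\lceil8L/\delta\rceil$ into $n$ cubes of side $\delta$, and identify it with a cube centered at the origin. Under $\Pi$, the small cubes are occupied independently with probability $\alpha=1-e^{-\lambda\delta^d}$. Let $\hat g$ be the periodic medium generated by the centers of the occupied cubes. Assumption \ref{A}(iii) gives $|\hat g-g|\le C\delta$ on $B_{3L}$.

Let $\mathcal A\subseteq\{0,1\}^n$ be the event that there is a witness for the law $s^k-\hat g-C\delta$ at some point of the torus. Increasing $\hat g$ preserves superflows, so $\mathcal A$ is increasing. It is invariant under grid translations, and by Step 1, $\bbP_\alpha(\mathcal A)$ is bounded below. Theorem \ref{T:FK} yields
\[
\bbP_{\alpha'}(\mathcal A)\to1,\qquad\alpha':=1-e^{-(1+\delta)\lambda\delta^d}.
\]

\emph{Step 3: localization.} Let $\mathcal A_0$ be the increasing event that such a witness exists at some point of $B_{\eta L/2}$. Then $\mathcal A$ is the union of $J$ grid translates of $\mathcal A_0$, with $J$ bounded independently of $L$. Harris' inequality gives
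\[
\bbP_{\alpha'}(\mathcal A_0^c)^J\le\bbP_{\alpha'}(\mathcal A^c)\to0.
\]
The event $\mathcal A_0$ depends only on cubes inside $B_L$. Under $\Pi'$, these are occupied independently with probabilities at least $\alpha'$. So $\mathcal A_0$ holds with high probability under $\Pi'$. The resulting medium $\hat g$ is within $C\delta$ of $g'$, and the witness has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:bend}]
\emph{Step 1: deforming the medium.} Let $e=e_d$ and $b=\delta e_d/L$. Consider the M\"obius map
\[
\Phi(x)=\mu_0\,\frac{x+|x|^2b}{1+2b\cdot x+|b|^2|x|^2},\qquad\mu(x):=|D\Phi(x)|=\frac{\mu_0}{1+2b\cdot x+|b|^2|x|^2}.
\]
Take $\mu_0=1+4\delta$ if $\Gamma$ is nondecreasing, and $\mu_0=1-4\delta$ otherwise. On $B_L$ we have $|D\Phi-I|\le C\delta$, and $y=\Phi(x)$ satisfies
\begin{equation}\label{eq:Phi}
x_d=y_d-\frac\delta L|y|^2+O(\delta|y_d|)+O(\delta^2L).
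\end{equation}
The set $\Pi'=\Phi^{-1}(\Pi)\cap B_L$ is a Poisson process of intensity $\lambda\mu^d$, which satisfies the hypothesis of Lemma \ref{L:st}. By Assumption \ref{A}(iii), $|g'(x)-g(\Phi(x))|\le C\delta$ on $B_{L/2}$.

\emph{Step 2: transporting the superflow.} Let $(\Omega,w)$ be given by Lemma \ref{L:st}. For constants $\kappa,\theta\in(0,1)$, define
\[
\tilde\Omega(t)=\Phi(\Omega(\kappa t)),\qquad\tilde w(\Phi(x),t)=\theta\mu(x)^{(2-d)/2}w(x,\kappa t).
\]
This is an inner pair. The transformation multiplies normal speeds by $\kappa\mu$ and slopes by $\theta\mu^{-d/2}$. Hence the new pair is a superflow of the law
\[
\kappa\mu\big[(\mu^{d/2}s/\theta)^k-g'-C\delta\big],
\]
with $\mu$ and $g'$ evaluated at the preimage.

Since $g\ge m$, we can choose $\kappa=1-O(\delta)$ with $\kappa\mu(g'+C\delta)\le g\circ\Phi-\delta$. Then we choose $\theta=1-O(\delta)$ with $\kappa\mu(\mu^{d/2}/\theta)^k\ge1$. With these choices, $(\tilde\Omega,\tilde w)$ is a superflow of $s^k-g+\delta$, in the original medium.

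\emph{Step 3: comparison.} Let $P^+=v^+t-y_d$, and consider the cylinder $\ol B_{L/4}\times[-L/4,0]$. We have $vt=v^+t+C_1\delta|t|$ and $|y_d|\le|P^+|+C|t|$. If $C_1$ is large, \eqref{eq:Phi} therefore gives
\[
\kappa vt-x_d\ge P^+-C\delta|P^+|+\delta\big(|t|+|y|^2/L\big)-C\delta^2L.
\]
On the parabolic boundary of the cylinder, $|t|+|y|^2/L\ge L/16$. At wet points of the subflow, $P^+\ge-\delta L/50$. Using $\eta\le c\delta$, we find that at wet points on the parabolic boundary
\[
\kappa vt-x_d-C\eta L\ge(1-C\delta)(P^++\delta L/50)+\delta L/100>0.
\]
These points thus lie in $\tilde\Omega$. If $C_1$ is large, they also satisfy
\[
\tilde w>q^+(P^++\delta L/50)\ge p.
\]

Since $g$ is Lipschitz, Theorem \ref{T:cp} applies with $G_1=s^k-g$ and $G_2=s^k-g+\delta$. It gives $p(\cdot,0)\le\tilde w(\cdot,0)$. By \eqref{eq:small}, the integral of $p(\cdot,0)$ over $B_{\eta L/4}$ is at most $C(\eta L)^{d+1}$. The mean value inequality for the subharmonic function $p(\cdot,0)$ completes the proof.
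\end{proof}

\subsection{Proofs of the main results}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Bounds on $\ol V$.} Let $P$ be a plane with speed $v$. If $v\le q^k-M$, then $(\{P\ge0\},qP_+)$ is a subflow, so $(q,v)$ is not slow. If $v\ge q^k-m$, then $(\{P>0\},qP_+)$ is a superflow, so $(q,v)$ is not fast. Together with Proposition \ref{P:main} and $c_0\in[m,M]$, this gives $q^k-M\le\ol V(q)\le q^k-m$.

\emph{Two consequences of \eqref{eq:Vbar}.}
\begin{enumerate}[(a)]
\item If $v>\ol V(q+)$, there is a slow rational pair $(q',v')$ with $q'>q$ and $v'<v$.
\item If $v<\ol V(q-)$, there is a fast rational pair $(q',v')$ with $q'\le q$ and $v'>v$.
\end{enumerate}
Statement (a) is immediate. For (b), if $v<-c_0$ we take $q'=0$ and use Lemma \ref{L:zero}. Otherwise $q>0$, and we can choose rationals $0<q''<q'<q$ and $v<v'<v''<\ol V(q'')$. The pair $(q'',v'')$ is not slow, so $(q',v')$ is fast by Proposition \ref{P:main}.

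We work on the event of probability one on which $L_R<\infty$ for all integers $R$ and all fast or slow rational pairs. The change of scale $p\mapsto\eps^{-1}p(\eps\,\cdot,\eps\,\cdot)$ turns flows of \eqref{eq:eps} into flows of $s^k-g$, and preserves slopes and speeds.

\emph{Subflows.} Suppose $(\Sigma^*,p^*)$ is below $(q,P)$ to second order at $(x_0,t_0)$, where $P$ has normal $e$ and speed $v>\ol V(q+)$. Take $(q',v')$ from (a), with parameter $\eta$. Fix $\rho$ small compared with $\eta$, and then $h>0$ small compared with $\eta\rho$. Let $P'$ be the plane through $(x_0,t_0-h)$ with normal $e$ and speed $v'$.

By compactness, for small $\eps$ the pair $(\Sigma_\eps,p_\eps)$ is below $(q',P')$ with error $\eta\rho$ on $Q_\rho(x_0,t_0-h)$. The box $(x_0/\eps,e,\rho/\eps)$ is slow for small $\eps$. Hence $\ol B_{\eta\rho}(x_0)$ is dry at time $t_0-h$.

By persistence, $B_{\eta\rho/4}(x_0)$ stays dry for a time that depends on neither $\eps$ nor $h$. Taking $h$ less than half of this time gives $(x_0,t_0)\notin\Sigma^*$. So $(\Sigma^*,p^*)$ is a subflow of \eqref{eq:hom}.

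\emph{Superflows.} Suppose $(\Omega_*,p_*)$ is above $(q,P)$ to second order at $(x_0,t_0)$, with $v<\ol V(q-)$. Take $(q',v')$ from (b), and choose $\rho,h,P'$ as before. For small $\eps$, the $\eps$-superflow is above $(q',P')$ with error $\eta\rho$ on $Q_\rho(x_0,t_0-h)$. The corresponding box is fast, so $\ol B_{\eta\rho}(x_0)$ is wet at time $t_0-h$. Persistence gives $(x_0,t_0)\in\Omega_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{L:ball} gives three estimates that are uniform in $\eps$.
\begin{itemize}
\item By part (i), $\Sigma_\eps(t)$ lies within a finite distance of $\ol{\Omega_0}$, and this distance tends to $0$ with $t$.
\item By part (ii), each compact subset of $\Omega_0$ stays wet for a positive time.
\item By part (ii) with small stationary balls satisfying $\ol B_{\rho/4}(y)\subset K$, a fixed neighborhood of $K$ stays wet. The maximum principle then gives $p_\eps\ge1-C\dist(\cdot,K)$.
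\end{itemize}
So the relaxed limits $(\Sigma^*,p^*)$ and $(\Omega_*,p_*)$ attain the data. By Theorem \ref{T1}, they are a subflow and a superflow of \eqref{eq:hom}.

Let $(\Sigma,p)$ be any subflow and $(\Omega,w)$ any superflow of \eqref{eq:hom} attaining the data, and write $X=(x,t)$. For $\mu\in(0,1)$, the pair $(\mu\Sigma,\mu p(\cdot/\mu))$ is a subflow outside $\mu K\subseteq K$. Its pressure is at most $\mu$, and its wet set is bounded on bounded time intervals by Lemma \ref{L:ball}. Since $\mu\ol{\Omega_0}\subset\Omega_0$, this set lies in $\Omega$ at small times.

Apply Theorem \ref{T:cp} with $G_1=G_2=\ol V$, in a large ball from which we remove a small neighborhood of $K$ on which $w>\mu$. We obtain, outside $K$,
\begin{equation}\label{eq:scale}
\mu\Sigma\subseteq\Omega\qquad\text{and}\qquad\mu p(X/\mu)\le w(X).
\end{equation}

Applying \eqref{eq:scale} to two solutions and letting $\mu\to1$ proves uniqueness. Applying it to the relaxed limits shows that $\Int\Sigma^*\subseteq\Omega_*$ and that the lower envelope of $p^*$ is at most $p_*$. The reverse relations hold by definition. So $(\Sigma^*,p^*)$ is the unique solution of \eqref{eq:hom}, and $(\Omega_*,p_*)$ consists of its interior and lower envelope. This is the claimed convergence.
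\end{proof}

\end{document}
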